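# The Tate-Shafarevich Group of an Elliptic Three-fold: A Short Calculation.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $S$ be a regular integral scheme with function field $K$, and let $A$ be an elliptic curve over $K$. The torsors of $A$ which are trivial locally in the étale topology of $S$ form the Tate-Shafarevich group $\text{Ш}_S(A)$. When $S$ is a curve, this group was studied by Ogg [17] and Shafarevich [19], and Artin and Grothendieck [10, III §4] related it to the Brauer group of an elliptic surface.

The main theorem of Dolgachev and Gross [4] extends this relation to higher dimensions. Given a flat, proper, regular model $f:X\to S$ of a locally trivial torsor, it links $\text{Ш}_S(A)$ to $\mathrm{Br}'(X)$ and $\mathrm{Br}'(S)$ by three exact sequences ([4], 1.16 and 1.17). For a Miranda model over a projective surface, it says further that $\mathrm{Br}'(X)/\mathrm{Br}'(S)$ has finite index in $\text{Ш}_S(A)$, and it gives the corank ([4], 2.24). We give a shorter proof of all these statements. The results of [4] on multiple fibres are not treated here.

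In §1 we obtain the three sequences, in any characteristic. The one step which is not formal is the vanishing of $R^qf_*\mathbf G_m$ for $q\ge 2$. For $q=2$, the proof in [4] extends Grothendieck's. It trivializes an Azumaya algebra on every infinitesimal neighbourhood of a fibre, algebraizes the result, and applies Artin approximation; Keller [12, §2] writes this out for smooth families. We instead find one smooth point on the scheme of sections of a Severi-Brauer bundle and apply Hensel's lemma. This way of deforming sections comes from Drinfeld and Simpson [5], and is used over a henselian base in [8]. See also [13] for a related use of twisted sheaves. The formal steps are those of [10] and [4].

The principal simplification is in §2, where $f$ has a section. To prove that the index is finite, Dolgachev and Gross delete the collision points using purity, identify the sheaf of rational sections with the smooth locus of $f$, and compute with Čech cocycles. The identification rests on minimal Weierstrass models, Miranda's resolution, and the theorem that minimal three-folds are connected by flops. None of this is needed. Taking the degrees of a line bundle on the components of the fibres maps the relative Picard sheaf back to its subsheaf of vertical divisors. On that subsheaf the map is the intersection matrix, which is non-degenerate. One diagram then shows that $\mathrm{Br}'(X)/\mathrm{Br}'(S)$ is exactly the kernel of a map from $\text{Ш}_S(A)$ to $H^1$ of the cokernel of this matrix.

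In §3 we read off the finiteness of the index and the corank. The base may have any dimension, and there is no hypothesis on minimality, on the discriminant, or on the collisions.

The idea of bounding the index by a finite sheaf of components is already in [4]. The description of component groups by intersection matrices is Raynaud's ([18], [1, §9.6]). Over a base of dimension one, obstructions in $H^1$ of these groups appear in [14, Appendix] and [3, §4]. Our contribution is to use the intersection matrix directly on the Picard sheaf of the given model, so that no Néron model has to be found. Other comparisons in higher dimensions include Nakayama's analytic theory [16] and the comparison of rational Tate modules in [6]. No result of [4] is used in our proofs.

Our notation is as follows:

- $i:\eta\to S$: the inclusion of the generic point.
- $S^{(1)}$: the points of $S$ of codimension one.
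- $k(s)$: the residue field at $s$.
- $\mathcal O_{S,\bar s}$, $K_{\bar s}$: the strict henselization at $s$, and its fraction field.
- $X(\bar s)=X\times_S\operatorname{Spec}\mathcal O_{S,\bar s}$.
- $\mathrm{Br}'(Z)=H^2(Z,\mathbf G_m)$.

Sheaves and cohomology are étale throughout, with the conventions of [15].

## §1. The Three Exact Sequences.

By definition, $\text{Ш}_S(A)$ is the kernel of $H^1(K,A)\to\prod_{s\in S}H^1(K_{\bar s},A)$. For any morphism $g:Z\to S$ and any sheaf $\mathcal F$ on $Z$, the Leray spectral sequence gives
$$0\to H^1(S,g_*\mathcal F)\to H^1(Z,\mathcal F)\to H^0(S,R^1g_*\mathcal F).\tag{1}$$
The stalks of $R^1i_*A$ are the groups $H^1(K_{\bar s},A)$, so $\text{Ш}_S(A)=H^1(S,i_*A)$. Since $i_*\mathbf Z=\mathbf Z$ and $H^1(K,\mathbf Z)=0$, we also get $H^1(S,\mathbf Z)=0$.

**Definition 1.1.** *A* good model *of a torsor $E$ of $A$ is a flat proper morphism $f:X\to S$ with generic fibre $E$, where $X$ is regular and integral. We put*
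$$P=R^1f_*\mathbf G_m,\qquad Q=i_*i^*P,\qquad \mathcal E=\ker(P\to Q).$$
*We write $\delta'$ for the least positive degree of a Galois-invariant divisor class on $E\otimes_K K_{sep}$.*

Since $S$ is normal and $E$ is geometrically integral, $f_*\mathcal O_X=\mathcal O_S$. Hence $f_*\mathbf G_m=\mathbf G_m$, and the fibres of $f$ are geometrically connected curves.

We shall use four standard facts, all of which also underlie the proof in [4].

(A) If $Z$ is regular and noetherian, then $H^q(Z,\mathbf G_m)$ is torsion for $q\ge2$ [10, II 1.4].

(B) If $C$ is a proper curve over an algebraically closed field, not necessarily reduced, then $\mathrm{Br}'(C)=0$ [10, III 1.2].

(C) On a separated union of two affine open schemes, every torsion class in $\mathrm{Br}'$ comes from an Azumaya algebra [7, Ch. II].

(D) Let $Z$ be proper over a strictly local noetherian ring of residue characteristic $p\ge 0$, with closed fibre $Z_0$ of dimension one. Then $\operatorname{Pic}Z\to\operatorname{Pic}Z_0$ is onto [11, IV 21.9.12]. For a torsion sheaf $\mathcal F$ one has $H^q(Z,\mathcal F)=H^q(Z_0,\mathcal F)$. This group is zero for $q\ge3$, and also for $q=2$ if $p>0$ and $p\mathcal F=0$ [15, VI §§1–2].

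**Proposition 1.2.** *For a good model, $R^qf_*\mathbf G_m=0$ for all $q\ge2$.*

Proof: Passing to a stalk, we may suppose that $S$ is strictly local, with residue field $k$ of characteristic $p$ and closed fibre $X_0$. We must show that $H^q(X,\mathbf G_m)=0$. This group is torsion by (A).

Suppose $q\ge3$. For a prime $\ell$, let $\mu$, $I$ and $N$ be the kernel, image and cokernel of $\ell:\mathbf G_m\to\mathbf G_m$. We have $N=0$ unless $\ell=p$, so (D) gives $H^q(X,\mu)=H^{q-1}(X,N)=0$. Hence both maps in
$$H^q(X,\mathbf G_m)\to H^q(X,I)\to H^q(X,\mathbf G_m)$$
are injective. Their composite is multiplication by $\ell$, so the group has no torsion and is zero.

Now let $\alpha\in H^2(X,\mathbf G_m)$. An ample line bundle on $X_0$ lifts to $X$ by (D), and the lift is ample. A high power of it has two sections with no common zero on $X_0$, hence none on $X$. So (C) applies, and $\alpha$ is the class of a Severi-Brauer bundle $Y\to X$, which we may take to have positive relative dimension. It is enough to find a section of this bundle.

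As $X$ is flat and projective over $S$, the sections of $Y\to X$ are parametrized by an $S$-scheme $\Sigma$, open in the Hilbert scheme of $Y/S$ [9, §4c]. Let $\bar k$ be an algebraic closure of $k$, and put $C=X_0\otimes\bar k$. By (B), $Y\times_XC$ is the bundle of lines in a vector bundle $V$ of rank at least two. After twisting, $V$ is globally generated and $H^1(C,V)=0$. A general section of $V$ vanishes nowhere, because $\dim C=1$. It therefore defines a point $\tau\in\Sigma(\bar k)$, and
$$H^1(C,\tau^*T_{Y/X})=H^1(C,V/\mathcal O_C)=0.$$
Since $Y\to X$ is smooth and $X\to S$ is flat, this group contains the obstructions to lifting $\tau$ over Artin rings. Thus $\Sigma\to S$ is smooth at $\tau$.

The smooth locus of $\Sigma\to S$ now has a non-empty closed fibre. This fibre has a $k$-point, as $k$ is separably closed, and Hensel's lemma lifts that point to an $S$-point. Hence $Y\to X$ has a section, and $\alpha=0$. $\bullet$

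*Remark 1.3.* When $p=0$, the case $q=2$ needs neither (C) nor $\Sigma$. The Kummer sequence, (B) and (D) give $H^2(X,\mu_\ell)=\operatorname{Pic}(X_0)/\ell$. The group $\operatorname{Pic}X$ maps onto this, so $\mathrm{Br}'(X)$ has no $\ell$-torsion. This argument and the one for $q\ge3$ are from [10, III §3]. For a further proof of the general case, [4] refers to [7, p. 195].

**Theorem 1.4** ([4], Proposition 1.16). *Let $f:X\to S$ be a good model of a torsor $E\in\text{Ш}_S(A)$. Then there are exact sequences*
$$0\to\mathbf Z/\delta'\mathbf Z\to\text{Ш}_S(A)\to H^1(S,Q)\to0,\tag{2}$$
$$H^1(S,\mathcal E)\to H^1(S,P)\to H^1(S,Q)\to H^2(S,\mathcal E)\to H^2(S,P),\tag{3}$$
$$\mathrm{Br}'(S)\to\mathrm{Br}'(X)\to H^1(S,P)\to H^3(S,\mathbf G_m)\to H^3(X,\mathbf G_m)\to H^2(S,P).\tag{4}$$

Proof: For each $s$ the curve $E$ has a $K_{\bar s}$-point. Hence every Galois-invariant divisor class over this field is represented by a divisor, that is, $Q_{\bar s}=\operatorname{Pic}(E\otimes K_{\bar s})$. The degree maps this group onto $\mathbf Z$. The group $P_{\bar s}=\operatorname{Pic}X(\bar s)$ maps onto $Q_{\bar s}$, because the closure of a divisor in the regular scheme $X(\bar s)$ is Cartier. So the sequences
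$$0\to i_*A\to Q\to\mathbf Z\to0,\qquad 0\to\mathcal E\to P\to Q\to0$$
are exact. The first gives (2), since $H^0(S,Q)$ has image $\delta'\mathbf Z$ and $H^1(S,\mathbf Z)=0$. The second gives (3). By Proposition 1.2, the Leray spectral sequence of $f$ for $\mathbf G_m$ has only two rows, and this gives (4). $\bullet$

## §2. Components of Fibres.

In this section $f:X\to S$ is a good model with a section, so that its generic fibre is $A$.

Let $t\in S^{(1)}$. Then $X(\bar t)$ is a regular surface, proper and flat over a discrete valuation ring. Write its closed fibre as $\sum_{a=0}^n m_aF_a$. The section has intersection number one with this fibre. It therefore meets just one component, say $F_0$, and $m_0=1$.

Let $L_t$ be the free abelian group on $F_1,\dots,F_n$. The absolute Galois group of $k(t)$ permutes this basis, and the map
$$d_t:\operatorname{Pic}X(\bar t)\to L_t,\qquad M\mapsto\sum_{a=1}^n(M\cdot F_a)\,F_a$$
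is equivariant. Define $B_t:L_t\to L_t$ by $B_t(D)=d_t(\mathcal O(D))$. Its matrix is $(F_a\cdot F_b)_{a,b\ge1}$.

The map $B_t$ is injective, by Zariski's familiar argument. Write $D\in L_t$ as $\sum_{a=0}^n x_am_aF_a$, with $x_a\in\mathbf Q$ and $x_0=0$. The whole fibre has intersection number zero with each $F_a$, so
$$D^2=-\sum_{0\le a<b\le n}(x_a-x_b)^2\,m_am_b\,(F_a\cdot F_b).$$
If $B_t(D)=0$, then $D^2=0$. As the fibre is connected, every $x_a$ then equals $x_0=0$.

**Definition 2.1.** *Let $\Phi_t$ be the finite Galois module $\operatorname{coker}B_t$. Let $T$ be the disjoint union of the schemes $\operatorname{Spec}k(t)$ with $t\in S^{(1)}$ and $L_t\neq0$, and let $j:T\to S$ be the natural map. The modules $L_t$ and $\Phi_t$ define sheaves $L$ and $\Phi$ on $T$, with an exact sequence*
$$0\to L\xrightarrow{\,B\,}L\to\Phi\to0.\tag{5}$$

The points of $T$ are among the generic points of the closed set over which $f$ is not smooth. In particular, each affine open set of $S$ contains only finitely many of them.

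**Lemma 2.2.** *We have $\mathcal E\cong j_*L$ and $H^1(S,\mathcal E)=0$. Moreover, there is a commutative diagram with exact rows*
$$\begin{array}{ccccccccc}
0&\to&\mathcal E&\to&P&\to&Q&\to&0\\
&&\Vert&&\big\downarrow{\scriptstyle d}&&\big\downarrow{\scriptstyle c}\\
0&\to&j_*L&\xrightarrow{\,j_*B\,}&j_*L&\to&j_*\Phi&\to&0.
\end{array}\tag{6}$$

Proof: Let $U$ be affine and étale over $S$. The invariants of a permutation module have the orbit sums as a basis. Hence $(j_*L)(U)$ is free on those components of the fibres $X_u$, $u\in U^{(1)}$, which miss the section. Their closures are divisors on $X_U$ disjoint from the generic fibres. This is compatible with étale pull-back, which keeps a divisor reduced. We obtain a map
$$e:j_*L\to\mathcal E\subseteq P.$$

A section of $\mathcal E$ is represented locally by a divisor on some $X_U$ which is disjoint from the generic fibres. By flatness, each component of this divisor is the closure of a component of some $X_u$ with $u\in U^{(1)}$. The component of $X_u$ which meets the section has multiplicity one. We can therefore remove all such components by subtracting the pull-back of a divisor on $U$, and this does not change the class in $P$. So $e$ maps onto $\mathcal E$.

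The stalk of $P$ at $\bar t$ is $\operatorname{Pic}X(\bar t)$. Thus the $d_t$ form a map $j^*P\to L$, and we let $d:P\to j_*L$ be its adjoint. A map into $j_*L$ is determined by its stalks at the points of $T$, and at $\bar t$ the composite $de$ is $B_t$. Hence $de=j_*B$. This map is injective, so $e$ is an isomorphism onto $\mathcal E$. We also get the left square of (6).

By Shapiro's lemma, a permutation module over $\mathbf Z$ has no $H^1$. So $H^1(k',L_t)=0$ for every finite separable extension $k'$ of $k(t)$. It follows that (5) stays exact under $j_*$, and by (1) that $H^1(S,j_*L)=0$. The top row was shown to be exact in the proof of Theorem 1.4, and $c$ is the map induced by $d$. $\bullet$

**Theorem 2.3.** *For any good model with a section, there is an exact sequence*
$$0\to\frac{\mathrm{Br}'(X)}{\mathrm{Br}'(S)}\to\text{Ш}_S(A)\xrightarrow{\,c\,}H^1(S,j_*\Phi).$$

Proof: The section gives $\delta'=1$, and it splits each map $H^q(S,\mathbf G_m)\to H^q(X,\mathbf G_m)$. So (2) and (4) become
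$$\text{Ш}_S(A)=H^1(S,Q),\qquad \mathrm{Br}'(X)/\mathrm{Br}'(S)=H^1(S,P).$$
Since $H^1(S,j_*L)=0$, the cohomology of (6) is a commutative diagram with exact rows
$$\begin{array}{ccccccc}
0&\to&H^1(S,P)&\to&H^1(S,Q)&\to&H^2(S,\mathcal E)\\
&&&&\big\downarrow{\scriptstyle c}&&\Vert\\
&&0&\to&H^1(S,j_*\Phi)&\to&H^2(S,\mathcal E).
\end{array}$$
Hence $\ker c=H^1(S,P)$. $\bullet$

**Corollary 2.4** ([4], Corollary 1.17). *Suppose that for each $t\in S^{(1)}$, either $k(t)$ is separably closed or $X_t$ is geometrically irreducible. Then*
$$\text{Ш}_S(A)\cong\operatorname{coker}\big(\mathrm{Br}'(S)\to\mathrm{Br}'(X)\big).$$

Proof: Every point of $T$ has separably closed residue field. So (1) gives $H^1(S,j_*\Phi)\subseteq H^1(T,\Phi)=0$. $\bullet$

## §3. Elliptic Three-folds.

From here on, $S$ is a smooth variety over an algebraically closed field of characteristic zero. A Miranda model ([4], Definition 2.9) is a good model with a section over a surface, subject to further conditions on its discriminant. The following theorem therefore contains [4], Theorem 2.24.

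**Theorem 3.1.** *Let $f:X\to S$ be a good model with a section, with generic fibre $A$.*

*a) There is an exact sequence*
$$0\to\frac{\mathrm{Br}'(X)}{\mathrm{Br}'(S)}\to\text{Ш}_S(A)\to G\to0,$$
*in which $G$ is a subgroup of the finite group $H^1(S,j_*\Phi)$.*

*b) If $X$ and $S$ are projective, then $\text{Ш}_S(A)$ contains $(\mathbf Q/\mathbf Z)^r$ with finite index, where*
$$r=b_2(X)-\rho(X)-\big(b_2(S)-\rho(S)\big).$$
*Here $b_2$ denotes the second Betti number and $\rho$ the Picard number.*

Proof: a) By Theorem 2.3, we need only show that $H^1(S,j_*\Phi)$ is finite. The set $T$ is finite. Choose a smooth dense open subset $C$ of its closure, over which $\Phi$ extends to a finite locally constant sheaf. As $C$ is normal, this sheaf is the restriction of $j_*\Phi$. The injection in (1) factors as
$$H^1(S,j_*\Phi)\to H^1(C,(j_*\Phi)|_C)\to H^1(T,\Phi).$$
The middle group is finite, because a finite locally constant sheaf on a smooth variety over our ground field has finite cohomology [15, VI 5.5].

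b) For a smooth projective variety $Z$, the group $\mathrm{Br}'(Z)$ is the direct sum of $(\mathbf Q/\mathbf Z)^{b_2(Z)-\rho(Z)}$ and a finite group ([10, III §8], [2, §5.2]). The section gives
$$\mathrm{Br}'(X)\cong\mathrm{Br}'(S)\oplus\big(\mathrm{Br}'(X)/\mathrm{Br}'(S)\big).$$
Comparing maximal divisible subgroups, we see that the second summand contains $(\mathbf Q/\mathbf Z)^r$ with finite index. Now apply a). $\bullet$

*Example 3.2.* The bound on $G$ is often explicit. Suppose that $S$ is a projective surface and that the Galois action on each $\Phi_t$ is trivial. Let $C_t$ be the normalization of the closure of $t$, and let $g_t$ be its genus. Then $j_*\Phi$ is the sum of the direct images of the constant sheaves $\Phi_t$ on the curves $C_t$, so
$$G\subseteq\bigoplus_{t\in T}\Phi_t^{\oplus 2g_t}.$$

For instance, in the unirational three-fold $J'\to S'$ of [4], Example 5.1, the reducible fibres in codimension one are of type $I_2$ and lie over rational curves. There $B_t=(-2)$, $\Phi_t=\mathbf Z/2\mathbf Z$ and $g_t=0$, so $G=0$. As $S'$ is rational, we recover the isomorphism $\mathrm{Br}'(J')\cong\text{Ш}_{S'}(A)$ from which Dolgachev and Gross deduce that $J'$ is not rational.
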